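\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Aa}{\mathcal A}
\newcommand{\MM}{\mathcal M}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\res}{res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Formality via Bochner--Martinelli forms]
{Formality of subspace arrangements with geometric lattices
via Bochner--Martinelli forms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of the theorem of Feichtner and Yuzvinsky that
a complex subspace arrangement with geometric intersection lattice has a
formal complement. An explicit formula maps the relative atomic algebra of
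any arrangement quasi-isomorphically to the de~Rham algebra of the
complement. Neither Hodge theory nor a compactification is used.
\end{abstract}

\maketitle

\section{Introduction}\label{sect_intr}

Consider finitely many proper linear subspaces of a complex vector space
$V$. They form an arrangement $\Aa$, with complement $\MM(\Aa)$. When the
subspaces are hyperplanes, Brieskorn~\cite{B73} showed that the algebra
generated by their logarithmic forms is a copy of the cohomology of
$\MM(\Aa)$, and so $\MM(\Aa)$ is formal. Feichtner and
Yuzvinsky~\cite{FY05} proved that $\MM(\Aa)$ is formal in all codimensions,
provided that the intersection lattice is geometric. The purpose of this
note is to prove their theorem in Brieskorn's way, by writing down
differential forms.

The proof in~\cite{FY05} passes through a chain of models. Morgan's
theorem~\cite{M78}, which rests on mixed Hodge theory, is applied to the
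wonderful compactification of De~Concini and Procesi~\cite{DP95}. The
resulting algebra is reduced to an algebra of flags~\cite{Yu02}, which is
compared with Yuzvinsky's relative atomic algebra $D_\Aa$~\cite{Yu99}.
Finally, $D_\Aa$ is shown to be formal with the help of Folkman's
theorem~\cite{Fo66}. Zakharov~\cite{Za22} later gave a proof that avoids the
wonderful compactification and covers affine arrangements; it uses mixed
Hodge diagrams. The purity argument of Cirici and Horel~\cite{CH20}, also
Hodge-theoretic, applies when the subspaces have a common codimension that
divides the codimension of every intersection.

We replace the chain of models by one map
\[
  \Phi:\ D_\Aa\otimes\C\longrightarrow\Omega(\MM(\Aa))
\]
to the complex-valued de~Rham algebra. To each subspace we attach a
polynomial in a variable $t$ whose coefficients are differential forms. The
product of these polynomials over a set $\sigma$ of subspaces has degree at
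most the codimension of their intersection, and $\Phi(\sigma)$ is its
coefficient in that degree. A few lines show that $\Phi$ respects products
and differentials. Deletion and restriction show that it is a
quasi-isomorphism, and the same induction gives the formality of $D_\Aa$ for
geometric lattices. Besides the theorems of Stokes, de~Rham and Thom, we
use only the existence of Sullivan models and the fact that formality does
not depend on the ground field.

To our knowledge the map $\Phi$ is new, but several ingredients are not. The
polynomial attached to one subspace is a version of Andersson's full
Bochner--Martinelli form, and the identity~\eqref{eq_nabla} is
his~\cite{An03}. Products of forms of this kind occur in the theory of
residue currents~\cite{Wu07}. Our induction follows the familiar treatment
of hyperplane arrangements by deletion, restriction and residues;
see~\cite[Ch.~5]{OT92} and~\cite{Du15}. A deletion--restriction sequence for
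$D_\Aa$ was given by Debongnie~\cite{De07}. The map $\Psi$ of
Section~\ref{sect_formal} is the one from~\cite{FY05}. Everything we need
about these objects is proved below.

\medskip

Section~\ref{sect_prelim} fixes the terminology, defines $D_\Aa$, and
constructs the quasi-isomorphism $\Phi$ for an arbitrary arrangement.
Geometric lattices enter in Section~\ref{sect_formal}, where we prove the
formality theorem. The last section contains an example and indicates how
far the method reaches.

\section{Preliminaries}\label{sect_prelim}

\subsection{Formality of algebras and spaces}

Our differential graded algebras (d.g.a.'s) are unital, graded commutative
and $\mathbb Z$-graded, over $\Q$ or $\C$. A morphism is a
\emph{quasi-isomorphism} if it is bijective on cohomology.

\begin{df}
A d.g.a.\ $E$ is \emph{formal} if a zigzag of quasi-isomorphisms joins it to
$(H^*(E),0)$. If $E$ is non-negatively graded, we ask the same of the
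algebras in the zigzag. A \emph{rational model} of a space $X$ is a d.g.a.\
joined by a zigzag of quasi-isomorphisms to Sullivan's algebra $A_{PL}(X)$
of rational polynomial forms. The space is \emph{formal} if $A_{PL}(X)$ is.
\end{df}

For a manifold $X$, let $\Omega(X)$ be the d.g.a.\ of smooth complex-valued
forms. As in the case of hyperplanes, the following general theorem lets us
work with $\Omega(X)$.

\begin{thm}\label{thm_descent}
Let $X$ be a connected smooth manifold with finite-dimensional cohomology.
If $\Omega(X)$ is formal over $\C$, then $X$ is formal.
\end{thm}

This combines the multiplicative de~Rham theorem \cite[Thm.~11.4]{FHT} with
descent of formality along field extensions \cite[Thm.~12.1]{Su77},
\cite[Cor.~6.9]{HS79}. No hypothesis on the fundamental group is needed; see
also \cite[Sect.~4]{SW19}.

\subsection{The relative atomic algebra}

For the sake of induction, we let $\Aa=(A_1,\dots,A_n)$ be any \emph{list}
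of linear subspaces of $V$. Repetitions, inclusions and $A_i=V$ are allowed.
For $\sigma\subseteq[n]=\{1,\dots,n\}$ put
\[
  A_\sigma=\bigcap_{i\in\sigma}A_i,\qquad
  \cd\sigma=\dim_\C V/A_\sigma ,
\]
with $A_\emptyset=V$. If $\sigma=\{i_1<\dots<i_s\}$, we write
$\sigma_j=\sigma\setminus\{i_j\}$.

Take the exterior algebra over $\Q$ on $e_1,\dots,e_n$, with the odd
derivation $e_i\mapsto-1$ as differential, and identify $\sigma$ with
$e_{i_1}\cdots e_{i_s}$. The function $\cd$ is monotone and subadditive, so
the spans of the sets $\{\sigma:\cd\sigma\le k\}$ form a multiplicative
filtration by subcomplexes. The \emph{relative atomic algebra} $D_\Aa$
of~\cite{Yu99,FY05} is the associated graded algebra. It has the subsets of
$[n]$ as a basis, with
\begin{equation}\label{eq_D}
\begin{aligned}
  d\sigma&=\sum_{j:\ \cd\sigma_j=\cd\sigma}(-1)^j\sigma_j,\\
  \sigma\cdot\tau&=
  \begin{cases}
   \pm\,\sigma\cup\tau&\text{if $\sigma\cap\tau=\emptyset$ and
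                       $\cd(\sigma\cup\tau)=\cd\sigma+\cd\tau$},\\
   0&\text{otherwise},
  \end{cases}
\end{aligned}
\end{equation}
the sign being that of the exterior product. The grading
$\deg\sigma=2\cd\sigma-|\sigma|$ makes it a d.g.a.

For $n\ge1$, the \emph{deletion} of $\Aa$ is the list
$\Aa'=(A_1,\dots,A_{n-1})$ in $V$. The \emph{restriction} is the list
$\Aa''=(A_1\cap A_n,\dots,A_{n-1}\cap A_n)$ in $A_n$. We write $D,D',D''$
for the three algebras, $M,M',M''$ for the three complements, and $c$ for
the codimension of $A_n$.

\begin{lem}\label{lem_DR}
{\rm(a)} If $A_i=V$ for some $i$, then $H^*(D)=0$.

{\rm(b)} There is an exact sequence of complexes
\begin{equation}\label{eq_DR}
  0\longrightarrow D'\longrightarrow D
   \overset{\rho}{\longrightarrow}D''\longrightarrow0,
\end{equation}
where $\rho(\sigma)=0$ and $\rho(\sigma\cup\{n\})=\sigma$ for
$\sigma\subseteq[n-1]$. The map $\rho$ lowers degrees by $2c-1$.
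\end{lem}

\begin{proof}
In (a) we have $d\{i\}=-1$, so every cocycle $x$ equals $-d(\{i\}\cdot x)$.
For (b), the codimension of $\sigma$ in $\Aa''$ is
$\cd(\sigma\cup\{n\})-c$. Since $n$ comes last, the signs
in~\eqref{eq_D} agree, and $\rho d=d\rho$.
\end{proof}

\subsection{Arrangement cohomology by differential forms}

For each $i$ choose a linear map $f_i:V\to\C^{N_i}$ with kernel $A_i$, and
put $h_i=|f_i|^2$. On the complement of $A_i$ define
\[
  \theta_i=\partial\log h_i,\qquad
  \beta_i=\sum_{k\ge1}t^k\,\theta_i\,(d\theta_i)^{k-1}.
\]
Here $t$ is a variable of degree $0$, products of forms are wedge products,
and the sum is finite. The form $\theta_i$ has type $(1,0)$, and
$d\theta_i=\bar\partial\theta_i$ has type $(1,1)$. For
$\sigma=\{i_1<\dots<i_s\}$ let
\[
  \beta_\sigma=\beta_{i_1}\cdots\beta_{i_s}
  =\sum_k t^k\beta_{\sigma,k}\ \in\ \Omega(M)[t],
\]
with $\beta_\emptyset=1$, and define
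\[
  \Phi(\sigma)=\beta_{\sigma,\cd\sigma}.
\]
For hyperplanes with equations $f_i:V\to\C$, we have $\beta_i=t\,df_i/f_i$,
and the $\Phi(\sigma)$ are Brieskorn's forms.

\begin{thm}\label{thm_Phi}
For every list $\Aa$, the linear map
$\Phi:D_\Aa\otimes\C\to\Omega(\MM(\Aa))$ is a quasi-isomorphism of d.g.a.'s.
\end{thm}

\begin{proof}
If some $A_i$ equals $V$, then $M$ is empty and Lemma~\ref{lem_DR}(a)
applies. So let all the $A_i$ be proper. We take complex coefficients
throughout, and argue in four steps.

\smallskip\noindent
{\bf(1)} \emph{$\beta_{\sigma,k}=0$ for $k>\cd\sigma$.}
The form $\beta_{\sigma,k}$ has type $(k,k-|\sigma|)$. The $f_i$ with
$i\in\sigma$ factor through $V/A_\sigma$, so $\beta_{\sigma,k}$ is pulled
back from an open subset of that space. There are no nonzero forms of
holomorphic degree $k>\dim V/A_\sigma$ on such a set. The type also shows
that $\Phi$ preserves degrees.

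\smallskip\noindent
{\bf(2)} \emph{$\Phi$ is multiplicative.}
By (1), the product $\Phi(\sigma)\Phi(\tau)$ is the coefficient of
$t^{\cd\sigma+\cd\tau}$ in $\beta_\sigma\beta_\tau$. The $\beta_i$ are odd,
so $\beta_\sigma\beta_\tau$ is zero if $\sigma$ meets $\tau$, and otherwise
is $\pm\beta_{\sigma\cup\tau}$ with the sign of~\eqref{eq_D}. In the second
case the coefficient is $\pm\Phi(\sigma\cup\tau)$ if the codimensions add.
If they do not, then $\cd\sigma+\cd\tau>\cd(\sigma\cup\tau)$, and it is zero
by (1).

\smallskip\noindent
{\bf(3)} \emph{$\Phi$ commutes with $d$.}
Let $\iota$ be contraction with the Euler field
$\sum z_a\,\partial/\partial z_a$ of $V$. As $f_i$ is linear,
$\iota\theta_i=1$. As the field is holomorphic, $\iota$ anticommutes with
$\bar\partial$, and so $\iota\,d\theta_i=-\bar\partial\iota\theta_i=0$. Hence
\[
  t^{-1}\iota\beta_i=\sum_{k\ge0}t^k(d\theta_i)^k=1+d\beta_i .
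\]
In terms of the odd derivation $\nabla=d-t^{-1}\iota$ of
$\Omega(M)[t,t^{-1}]$, this says
\begin{equation}\label{eq_nabla}
  \nabla\beta_i=-1 .
\end{equation}
By the Leibniz rule, $\nabla\beta_\sigma=\sum_j(-1)^j\beta_{\sigma_j}$. The
coefficient of $t^m$, for $m=\cd\sigma$, reads
\[
  d\beta_{\sigma,m}-\iota\beta_{\sigma,m+1}
  =\sum_j(-1)^j\beta_{\sigma_j,m}.
\]
By (1), the term $\beta_{\sigma,m+1}$ vanishes, and so do the terms with
$\cd\sigma_j<m$. What remains is $d\Phi(\sigma)=\Phi(d\sigma)$.

\smallskip\noindent
{\bf(4)} \emph{$\Phi$ is a quasi-isomorphism.}
We use induction on $n$; the case $n=0$ is the Poincar\'e lemma. Let $\Phi'$
and $\Phi''$ be the maps for $\Aa'$ and $\Aa''$, built from the $f_i$ and
from their restrictions to $A_n$. We have $M''=M'\cap A_n$ and
$M=M'\setminus M''$. Since $M$ is dense in $M'$, we may regard $\Omega(M')$
as a subcomplex of $\Omega(M)$. Put $Q=\Omega(M)/\Omega(M')$. The map $\Phi$
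restricts to $\Phi'$ on $D'$. By the five lemma, it suffices to show that
the induced map $\bar\Phi:D/D'\to Q$ is a quasi-isomorphism.

We first recall how $H^*(Q)$ is computed by residues. Write $V=A_n\oplus W$,
and let $B$ and $S$ be the unit ball and the unit sphere of $h_n$ in
$W\cong\C^c$. A class in $H^p(Q)$ is represented by a $p$-form $\omega$ on
$M$ such that $d\omega$ extends smoothly to $M'$. By de~Rham's theorem for
the pair $(M',M)$, the pairing
\[
  \langle\omega,\zeta\rangle
  =\int_{\partial\zeta}\omega-\int_\zeta d\omega
\]
with smooth relative cycles $\zeta$ identifies $H^p(Q)$ with the dual of
$H_{p+1}(M',M)$. The normal bundle of $M''$ in $M'$ is $M''\times W$. The
Thom isomorphism $H_{p+1-2c}(M'')\cong H_{p+1}(M',M)$ therefore sends a
smooth cycle $\gamma$ to $\gamma\times\varepsilon B$, for any sufficiently
small $\varepsilon>0$. The integral of $d\omega$ over
$\gamma\times\varepsilon B$ tends to zero with $\varepsilon$. Thus we have an
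isomorphism
\[
  \res:H^p(Q)\longrightarrow H^{p+1-2c}(M''),\qquad
  \int_\gamma\res[\omega]
  =\lim_{\varepsilon\to0}\int_{\gamma\times\varepsilon S}\omega .
\]

Now let $\sigma\subseteq[n-1]$ and $m=\cd(\sigma\cup\{n\})$. Then
\[
  \Phi(\sigma\cup\{n\})
  =\sum_{k\ge1}\beta_{\sigma,m-k}\;\theta_n(d\theta_n)^{k-1}.
\]
Pull this form back by $(a,w)\mapsto a+\varepsilon w$, where $a$ lies in
$M''$ near the support of $\gamma$, and $w\in S$. The pullback of $\theta_n$
is $\theta_n|_S$, independently of $\varepsilon$. The form
$\beta_{\sigma,m-k}$ is smooth on $M'$, so as $\varepsilon\to0$ its pullback
converges uniformly on $\gamma\times S$ to that of
$\beta_{\sigma,m-k}|_{M''}$. In the limit, the $k$th term is the product of
a form on $M''$ and a $(2k-1)$-form on $S$. Only $k=c$ contributes to the
integral. For this term, $\beta_{\sigma,m-c}|_{M''}=\Phi''(\sigma)$, because
$m-c$ is the codimension of $\sigma$ in $\Aa''$. In orthonormal coordinates
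on $W$ we have $\theta_n|_S=\sum\bar w_a\,dw_a$, and Stokes' theorem gives
\[
  \int_S\theta_n(d\theta_n)^{c-1}
  =\int_B\Bigl(\sum d\bar w_a\,dw_a\Bigr)^{c}=(2\pi\sqrt{-1})^c .
\]
Consequently
\begin{equation}\label{eq_res}
  \lim_{\varepsilon\to0}\int_{\gamma\times\varepsilon S}
  \Phi(\sigma\cup\{n\})=(2\pi\sqrt{-1})^c\int_\gamma\Phi''(\sigma).
\end{equation}
By linearity, $\res\circ\,\bar\Phi=(2\pi\sqrt{-1})^c\,\Phi''\circ\rho$ on
$H^*(D/D')$. Here $\rho:D/D'\to D''$ is an isomorphism by
Lemma~\ref{lem_DR}(b), and $\Phi''$ is a quasi-isomorphism by induction. So
$\bar\Phi$ is a quasi-isomorphism.
\end{proof}

\section{Formality for geometric lattices}\label{sect_formal}

Let $\Aa$ now be an arrangement whose intersection lattice, ordered by
reverse inclusion, is geometric, with rank function $\rk$. As
in~\cite{FY05}, we take the members of $\Aa$ to be the atoms of the lattice.
Discarding the other members changes neither the lattice nor the complement.
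The \emph{nullity} of $\sigma$ is $\nu(\sigma)=|\sigma|-\rk A_\sigma$, and
$\sigma$ is \emph{independent} if $\nu(\sigma)=0$. In a geometric lattice,
joining an element with an atom not below it raises the rank by exactly one.
Hence, for $i\notin\sigma$,
\begin{equation}\label{eq_nu}
  \nu(\emptyset)=0,\qquad
  \nu(\sigma\cup\{i\})=
  \begin{cases}
    \nu(\sigma)+1&\text{if }A_\sigma\subseteq A_i,\\
    \nu(\sigma)&\text{otherwise}.
  \end{cases}
\end{equation}
This is the only property of the lattice that we use.

\begin{thm}[Feichtner--Yuzvinsky]\label{thm_main}
Let $\Aa$ be an arrangement of complex linear subspaces whose intersection
lattice is geometric.

{\rm(a)} The linear map $\Psi:D_\Aa\to H^*(D_\Aa)$ that sends each
independent set to its class, and all other sets to zero, is a
quasi-isomorphism of d.g.a.'s.

{\rm(b)} The space $\MM(\Aa)$ is formal over $\Q$. In particular, its Morgan
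model is a formal d.g.a.
\end{thm}

\begin{proof}
Let $D_r\subseteq D$ be spanned by the sets of nullity $r$.
By~\eqref{eq_nu}, the nullity is non-negative and monotone, and $d$ maps
$D_r$ to $D_{r-1}$. In particular, independent sets are cocycles. Write
$H_r(D)$ for the homology at $D_r$.

\smallskip\noindent
{\bf(1)} \emph{$H_r(D)=0$ for $r>0$.}
This is a form of Folkman's theorem. We prove it, by induction on $n$, for
every list that admits a function $\nu$ satisfying~\eqref{eq_nu}. If $n=0$,
then $D=D_0$. If $A_n=V$, then $D$ is acyclic by Lemma~\ref{lem_DR}(a).
Otherwise $\nu(\{n\})=0$, and the functions $\nu'(\sigma)=\nu(\sigma)$ and
$\nu''(\sigma)=\nu(\sigma\cup\{n\})$ satisfy~\eqref{eq_nu} for $\Aa'$ and
$\Aa''$. The maps in~\eqref{eq_DR} preserve nullity. So
$H_r(D')\to H_r(D)\to H_r(D'')$ is exact, and its outer terms vanish by
induction.

\smallskip\noindent
{\bf(2)} \emph{$\Psi(z)=[z]$ for every cocycle $z$.}
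The components of $z$ in the $D_r$ are cocycles, and those with $r>0$ are
exact by (1). This proves the claim. It follows that $\Psi d=0$, that $\Psi$
is surjective, and that it induces the identity on cohomology.

\smallskip\noindent
{\bf(3)} \emph{$\Psi$ is multiplicative.}
If $\sigma$ and $\tau$ are independent, they are cocycles, and (2) gives
$\Psi(\sigma\cdot\tau)=[\sigma\cdot\tau]=\Psi(\sigma)\Psi(\tau)$. If one of
them is dependent, then so is $\sigma\cup\tau$, and both
$\Psi(\sigma\cdot\tau)$ and $\Psi(\sigma)\Psi(\tau)$ vanish. This
proves~(a).

\smallskip\noindent
{\bf(4)} \emph{$M$ is formal.}
Put $H=H^*(D)\otimes\C$. By (a) and Theorem~\ref{thm_Phi}, we have
quasi-isomorphisms
\[
  H\ \overset{\Psi}{\longleftarrow}\ D\otimes\C\
     \overset{\Phi}{\longrightarrow}\ \Omega(M).
\]
In particular, the connected manifold $M$ has finite-dimensional cohomology
$H$. Since $D$ may have elements of negative degree, we replace it by a
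Sullivan model $\mu:N\to H$, and lift $\mu$ through $\Psi$ to a morphism
$\lambda:N\to D\otimes\C$. The lift is made one generator $v$ at a time, as
usual. Choose $x$ with $\Psi x=\mu v$. The cocycle $dx-\lambda(dv)$ lies in
the acyclic complex $\ker\Psi$, so it equals $dy$ for some $y\in\ker\Psi$.
Set $\lambda v=x-y$.

Now $H\leftarrow N\to\Omega(M)$ is a zigzag of quasi-isomorphisms of
non-negatively graded algebras, and Theorem~\ref{thm_descent} shows that $M$
is formal. Every rational model of $M$, and in particular Morgan's, is then
formal as well.
\end{proof}

\begin{rem}
Although it is not needed above, we also recover the fact that $D_\Aa$ is a
\emph{rational} model of $M$ in the geometric case. Let $\sigma$ be
independent. The algebra of the sublist indexed by $\sigma$ has zero
differential, and $\sigma$ alone spans its top degree. By
Theorem~\ref{thm_Phi}, the form $\Phi(\sigma)$ spans the top cohomology of
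the complement of this sublist. Repeated use of~\eqref{eq_res} gives an
integral cycle in that complement on which it has period
$(2\pi\sqrt{-1})^{\cd\sigma}$. So the class of
$(2\pi\sqrt{-1})^{-\cd\sigma}\Phi(\sigma)$ is rational there, and hence on
$M$. This rescaling of $\Phi$ is again a quasi-isomorphism of d.g.a.'s, and
independent sets span $H^*(D_\Aa)$. We obtain an isomorphism of algebras
$H^*(D_\Aa)\cong H^*(M;\Q)$. Since $D_\Aa$ and $M$ are both formal, the
assertion follows.
\end{rem}

\section{An outlook}\label{sect_outlook}

For hyperplanes, $\Phi$ kills the dependent sets and factors through
cohomology. In higher codimension, the dependent sets supply primitives for
the relations among the cohomology classes.

\begin{expl}
In $V=\C^2\times\C^2$ take $f_1=x$, $f_2=y$ and $f_3=x-y$. The complement is
the configuration space of three points in $\C^2$, modulo translations. Here
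$\beta_i=t\theta_i+t^2\omega_i$, where $\omega_i=\theta_i\,d\theta_i$ is, up
to a constant, the pullback by $f_i$ of the Bochner--Martinelli form. Every
set with at least two elements has codimension $4$. Applying $\Phi$ to
$d\{1,2,3\}$ gives Arnold's relation with an explicit primitive:
\[
  \omega_1\omega_2-\omega_1\omega_3+\omega_2\omega_3
  =-\,d\bigl(\theta_1\theta_2\theta_3\,
        (d\theta_1+d\theta_2+d\theta_3)\bigr).
\]
\end{expl}

\begin{rem}
The argument also gives Zakharov's extension~\cite{Za22} of
Theorem~\ref{thm_main}(b) to affine arrangements in which all lower
intervals of the intersection poset are geometric. The following changes are
needed. Take the $f_i$ affine, let $\cd\sigma$ be the codimension of the
intersection of the direction spaces, and let $D_\Aa$ be spanned by the
$\sigma$ with $A_\sigma\ne\emptyset$. This span is closed under the
product~\eqref{eq_D}, because transversal affine subspaces meet. In the
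proof of Theorem~\ref{thm_Phi}, step (1) holds for all $\sigma$, with $V$
divided by the intersection of the direction spaces, and step (2) is
unchanged. In step (3), centre the Euler field at a point of $A_\sigma$. In
step (4), put the origin in $A_n$, and omit from $\Aa''$ the subspaces that
miss $A_n$. Finally, $\nu$ is defined and satisfies~\eqref{eq_nu} on the
sets with nonempty intersection, which is all that the proof of
Theorem~\ref{thm_main} uses.
\end{rem}

Some hypothesis on the lattice is necessary, since Denham and
Suciu~\cite{DS07} found coordinate subspace arrangements with non-formal
complements. Theorem~\ref{thm_Phi} holds for those arrangements too, so
their Massey products have representatives built from the forms $\theta_i$
and $d\theta_i$. For a general lattice, however, we have compared $D_\Aa$
with the complement only over $\C$. The comparison over $\Q$ in that
generality is due to~\cite{FY05,Za22} and is not reproved here.

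\end{document}
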